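# Fluctuations at a shock behind slow particles in the partially asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari proved that, in TASEP with $M$ identical slow particles, a particle at the shock has a finite GUE distribution with a cut-off. We determine the limit law for ASEP with any bias, any density, and any finite family of leading particles with arbitrary left and right rates that creates a shock. The GUE eigenvalue is replaced by the last particle of an explicit system of colliding Brownian motions. We also resolve the cut-off: uniformly over both scales $t^{1/2}$ and $t^{1/3}$, the distribution function is asymptotically a product with a GOE Tracy–Widom factor. Finally, we obtain the multi-time limit, allowing random initial data.

## 1. Introduction and results

### The model

Particles $x_1(t)>x_2(t)>\cdots$ move on $\mathbb Z$. Particle $i$ attempts to jump one step right at rate $p_i>0$ and one step left at rate $q_i\ge0$. Jumps to occupied sites are suppressed. The first $M\ge1$ particles, the *defects*, have arbitrary rates. For $i>M$ we have $(p_i,q_i)=(p,q)$, with time normalized so that $p-q=1$. Put $\tau=q/p\in[0,1)$.

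Define
$$\mu_i=1\quad(i>M),\qquad \mu_i=\frac{1+q_i\mu_{i+1}}{p_i}\quad(i\le M),\qquad \alpha=\frac1{\max_i\mu_i},\qquad\lambda=1-\alpha .$$
The number $\alpha$ will be the speed of the last defect, and $\lambda$ is the density of the jam behind it. Let $\rho>0$ be the initial density. Throughout we assume the shock condition $\rho<\lambda$. For $\eta\in\mathbb R$ set
$$n=\lfloor\rho\lambda t+\eta\sqrt t\rfloor,\qquad \bar x=(1-\rho)t-\frac n\rho,\qquad \sigma=\sqrt{\alpha\Big(1-\frac\rho\lambda\Big)},\qquad \xi_c=\frac\eta\sigma\Big(\frac1\rho-\frac1\lambda\Big).$$

### Previous results

Ferrari [F] treated $q=0$, defect rates $(\alpha,0)$, and periodic initial data with $\rho=1/2$. He proved that, for $\xi\ne0$,
$$\lim_{t\to\infty}\mathbb P\big(x_n(t)\ge\bar x-\sigma\xi\sqrt t\big)=F_{{\rm GUE}(M)}(\xi+\xi_c)\,\mathbf 1_{\xi>0}.\tag{1.1}$$
(For $\xi>0$ the inequality is misprinted in the arXiv statement.) The case $M=1$ had been stated by Borodin, Ferrari and Sasamoto [BFS].

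Related work includes the following.

- For totally asymmetric dynamics, there are product laws at shocks [FN], results for deterministic moving walls [BBF, G], and results for $q$-TASEP with slow particles and step initial data [Bq].
- For homogeneous ASEP, shock fluctuations are known for Bernoulli data [FF] and for a shock from density $0$ to density $1$ [N].
- For particle-dependent left and right rates, [MMPW] decomposes finite systems into stable clusters and proves a central limit theorem for a single cluster. For semi-infinite systems, [MPW] proves stability and laws of large numbers.

To my knowledge, (1.1) has not been extended to partial asymmetry, which was the stated motivation for the method of [F]. Its proof uses an exact minimum identity and a determinantal formula for the system with slow particles. Neither is available here. Moreover, defects that can jump left are influenced by all the particles behind them.

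### New results

Let $I=\{i:\alpha\mu_i=1\}=\{i_1<\dots<i_d\}$. Since $\alpha<1$, we have $I\subset\{1,\dots,M\}$. Put
$$\beta_j=\prod_{i_j\le i<i_{j+1}}\frac{q_i}{p_i}\quad(j<d),\qquad\beta_d=0 .$$
We will see in Section 3 that $\beta_j<1$. Let $W_1,\dots,W_d$ be independent standard Brownian motions. Define $X_1\ge\dots\ge X_d$ by
$$X_j=\sqrt{\frac{1+\beta_j}{1-\beta_j}}\;W_j+\frac{\beta_jL_{j+1}-L_j}{1-\beta_j}.\tag{1.2}$$
Here $L_1=L_{d+1}=0$. For $2\le j\le d$, the process $L_j$ is continuous and nondecreasing, starts at $0$, and increases only when $X_{j-1}=X_j$. This is a system of Brownian particles with asymmetric collisions in the sense of [KPS]. Set
$$\Lambda=-X_d,\qquad F_\beta(\xi)=\mathbb P(\Lambda(1)\le\xi).$$

**Theorem 1.** Suppose $x(0)$ is deterministic and $x_k(0)=\lfloor c_0-k/\rho\rfloor$ for $k>M$, where $c_0\in\mathbb R$. Let $\kappa=\big((1-\rho)^2/(4\rho)\big)^{1/3}$. Then for each $\eta$,
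$$\lim_{t\to\infty}\ \sup_{y\in\mathbb R}\left|\mathbb P\big(x_n(t)\ge\bar x-y\big)-F_\beta\Big(\xi_c+\frac{y}{\sigma t^{1/2}}\Big)\,F_{\rm GOE}\Big(\frac{y}{\kappa t^{1/3}}\Big)\right|=0 .$$

Taking $y=\sigma\xi t^{1/2}$ gives (1.1) with $F_\beta$ in place of $F_{{\rm GUE}(M)}$. Taking $y=\kappa\zeta t^{1/3}$ gives the limit $F_\beta(\xi_c)F_{\rm GOE}(\zeta)$. This describes the inside of the atom at $\xi=0$, which (1.1) leaves unresolved even for TASEP.

**Theorem 2.** Let $x(0)$ be independent of the dynamics, with $x_k(0)/k\to-1/\rho$ almost surely. Suppose that $s\mapsto t^{-1/2}\big(x_{1+\lfloor st\rfloor}(0)+st/\rho\big)$ converges in law, locally uniformly on $[0,\infty)$, to a continuous process $\Phi$. Put $n(s,\eta)=\lfloor\rho\lambda st+\eta\sqrt t\rfloor$. Then
$$\frac{x_{n(s,\eta)}(st)-(1-\rho)st+n(s,\eta)/\rho}{\sqrt t}\ \Longrightarrow\ \min\Big\{\Phi\big(\rho(\lambda-\rho)s\big),\ \Big(\frac1\rho-\frac1\lambda\Big)\eta-\sqrt\alpha\,\Lambda\Big(\Big(1-\frac\rho\lambda\Big)s\Big)\Big\}$$
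in finite-dimensional distributions in $(s,\eta)\in(0,\infty)\times\mathbb R$, where $\Phi$ and $\Lambda$ are independent.

**Proposition 3 (explicit cases).**

1. If all defects have rates $(a,0)$, then $\alpha=a$ and $F_\beta=F_{{\rm GUE}(M)}$, for every $q\ge0$.
2. If all defects have rates $(a,b)$ with $b>0$, then $F_\beta$ is the standard Gaussian distribution function, for every $M$.
3. If $d=2$, then $\Lambda(1)$ has the law of $\sqrt{1-\beta_1}\,Z_2+\sqrt{\beta_1}\,Z_1$, where $Z_1,Z_2$ are independent and $Z_j$ has distribution $F_{{\rm GUE}(j)}$.
4. Every vector $(\beta_1,\dots,\beta_{d-1})\in[0,1)^{d-1}$ arises from some choice of defects.

Thus Ferrari's law survives arbitrary left jumps of the ordinary particles. For $M\ge2$ it is destroyed by any positive common left rate of the slow particles.

### Results used

Besides standard facts about Jackson networks, the Skorokhod problem and martingales, we use two theorems about *homogeneous* ASEP with $p-q=1$.

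**(A) Step data** [ACG, Section 3 and Appendix B]. Let $S_k(0)=-k$ for $k\ge0$. For each $\delta>0$ there are $C,c>0$ such that, for $s>1$, $|a|\le(1-\delta)s$ and $0\le y\le s$,
$$\mathbb P\Big(\Big|\#\{k:S_k(s)>a\}-\frac{(s-a)^2}{4s}\Big|>ys^{1/3}\Big)\le Cs\,e^{-cy}.$$

**(B) Flat data.** Let $f_k(0)=\lfloor c_0-k/\rho\rfloor$ for $k\in\mathbb Z$. For any labels $j=j(t)$ and any $\zeta\in\mathbb R$,
$$\mathbb P\big(f_j(t)\ge(1-\rho)t-j/\rho-\kappa\zeta t^{1/3}\big)\to F_{\rm GOE}(\zeta).$$
This is the one-point flat case of convergence to the KPZ fixed point of [MQR], proved in [QS] for $\rho=1/2$ and in [ACH] for all densities. The choice of $j$ is immaterial, by translation invariance and monotonicity.

## 2. The limit process

Replace the Brownian terms in (1.2) by arbitrary càdlàg paths $N_j$ starting at $0$. The gaps $X_{j-1}-X_j$, $2\le j\le d$, then solve a Skorokhod problem in the orthant. Column $j$ of its reflection matrix has entries
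$$-\frac{\beta_{j-1}}{1-\beta_{j-1}},\qquad \frac{\beta_{j-1}}{1-\beta_{j-1}}+\frac1{1-\beta_j},\qquad-\frac1{1-\beta_j}$$
in rows $j-1,j,j+1$, whenever these rows exist.

After normalizing the columns, the matrix is $\mathrm{Id}-Q^{\mathsf T}$. Here $Q$ is the kernel of a nearest-neighbour walk that steps right with positive probability and is killed on leaving $\{2,\dots,d\}$. Hence $Q$ has spectral radius less than $1$. By [HR] and [CY, Chapter 7], the problem has a unique solution, and both the gaps and the $L_j$ are Lipschitz functions of the input in the supremum norm. Write $X_d=\Gamma(N)$. The map $\Gamma$ is non-anticipating and commutes with rescaling of space and time.

The function $F_\beta$ is continuous. Indeed, on $[0,1]$ the Brownian input decomposes as $N_j(s)=Zs+N_j^\perp(s)$, where $Z$ is a nondegenerate Gaussian independent of $N^\perp$. A common shift does not change the gaps, so $X_d(1)=Z+\Gamma(N^\perp)(1)$.

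*Proof of Proposition 3.* (1) Here $\mu_i=1/a$ for $i\le M$, so $d=M$ and $\beta=0$. Then $\Lambda(1)$ is the Brownian last passage value across $M$ lines, whose law is $F_{{\rm GUE}(M)}$ [Ba].

(2) For $i\le M$ we have $\mu_i-\mu_{i+1}=(b/a)^{M-i}(1+b-a)/a$. These differences have a common sign, which is positive because $\alpha<1$. So $d=1$ and $\Lambda=-W_1$.

(3) The process $V=N_2-N_1$ has variance $2/(1-\beta_1)$ per unit time, and $L_2=(1-\beta_1)\sup V$. Write $N_2=\frac{1-\beta_1}2V+V'$, where $V'$ is independent of $V$ and has variance $(1+\beta_1)/2$. Then
$$\Lambda=\tfrac{1-\beta_1}2(2\sup V-V)-V' .$$
By Pitman's theorem, $\Lambda(1)$ has the law of $\sqrt{(1-\beta_1)/2}\,\chi_3+\sqrt{(1+\beta_1)/2}\,Z_1$, where $\chi_3$ is an independent chi variable with three degrees of freedom. The case $\beta_1=0$ identifies the law of $Z_2$, and the claim follows.

(4) Take $M=d$, $p_j=\alpha/(1-\beta_j)$ and $q_j=\beta_jp_j$. ∎

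## 3. The motion of the defects

Write $\|g\|=\sup_{s\le t}|g(s)|$. The symbols $O_P$ and $o_P$ denote bounds in probability as $t\to\infty$.

**Proposition 4.** Let $x(0)$ be deterministic with $|x_k(0)|=O(k)$. Then
$$(\alpha t)^{-1/2}\big(x_M(st)-\alpha st\big)\Longrightarrow-\Lambda(s)$$
locally uniformly in $s$. Moreover, $\sup_{s\le t}|x_i(s)-\alpha s|=O_P(\sqrt t)$ for each $i\ge i_1$.

*Proof.* It suffices to prove convergence on $[0,1]$. In this proof each particle carries its own two Poisson clocks. Put $u_i=\alpha\mu_i\in(0,1]$, so that
$$p_iu_i-q_iu_{i+1}=\alpha\qquad(i\ge1).\tag{3.1}$$
Let $G_i=x_{i-1}-x_i-1$, with $G_1=\infty$, and let $J=\{i>i_1:i\notin I\}$. Fix $\theta\in(\tau,1)$ and put $h_i=\theta^{(i-M-1)_+}$.

**Step 1: the gaps in $J$ are small.** We claim that
$$\Big\|\sum_{k\in J}h_kG_k\Big\|=O_P(t^{1/4}).\tag{3.2}$$
View the gaps as queues. A nonempty queue $k$ sends a customer to $k+1$ at rate $p_k$ and to $k-1$ at rate $q_{k-1}$. Let $\bar G$ be the network on $J$ that uses the same clocks, starts empty, and treats the queues in $I$ as infinite reservoirs.

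By (3.1), $u$ solves the traffic equations
$$(p_k+q_{k-1})u_k=p_{k-1}u_{k-1}+q_ku_{k+1},$$
with $u=1$ on $I$ and $\sup_Ju_k<1$. Hence $\bar G_k(s)$ is stochastically dominated by a geometric variable with ratio $u_k$. To see this, truncate the network at a distant queue and feed that queue at rate $q\alpha$. Then compare with Jackson's product equilibrium and remove the truncation.

The number of arrivals to a queue in a unit time interval is dominated by a Poisson variable of bounded mean. Summing fourth moments over unit intervals therefore gives $\mathbb E\|\bar G_k\|\le Ct^{1/4}$, uniformly in $k$.

Now let $\Delta=\sum_{k\in J}h_k(G_k-\bar G_k)_+$, which is finite at time $0$. Consider a clock that sends a customer from $k$ to $k'$.

- If it acts in both networks or in neither, $\Delta$ is unchanged.
- If it acts only in $\bar G$, then $G_k=0$, and $\Delta$ does not increase.
- It acts only in $G$ exactly when $k\in J$ and $G_k>0=\bar G_k$. Then $\Delta$ changes by at most $h_{k'}-h_k$.

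Our choice of $\theta$ gives $p_k(h_{k+1}-h_k)+q_{k-1}(h_{k-1}-h_k)\le0$ for every $k\in J$. So $\Delta$ is a nonnegative supermartingale, and $\sup_s\Delta(s)<\infty$ almost surely. This proves (3.2).

**Step 2: each cluster acts as one particle.** Define
$$Y_i(s)=\int_0^s\mathbf 1_{G_i=0},\qquad \hat Y_i(s)=Y_i(s)-(1-u_i)s,\qquad\hat x_i(s)=x_i(s)-x_i(0)-\alpha s .$$
By (3.1),
$$\hat x_i=\mathcal M_i-p_i\hat Y_i+q_i\hat Y_{i+1}.$$
The $\mathcal M_i$ are orthogonal martingales with jumps of size one and brackets
$$\langle\mathcal M_i\rangle_s=p_i(u_is-\hat Y_i)+q_i(u_{i+1}s-\hat Y_{i+1}).\tag{3.3}$$

Let $\pi_{a,b}=\prod_{a\le i<b}q_i/p_i$ and $c_{a,i}=\pi_{a,i}/p_i$. Then $c_{a,i}q_i=\pi_{a,i+1}$ and $\alpha c_{a,i}=\pi_{a,i}u_i-\pi_{a,i+1}u_{i+1}$. Thus the following sums over $a\le i<b$ telescope:
$$\sum c_{a,i}(\hat x_i-\mathcal M_i)=\pi_{a,b}\hat Y_b-\hat Y_a,\tag{3.4}$$
$$\alpha\sum c_{a,i}=u_a-\pi_{a,b}u_b,\qquad \alpha\sum c_{a,i}^2(p_iu_i+q_iu_{i+1})=u_a^2-\pi_{a,b}^2u_b^2.\tag{3.5}$$
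These identities also hold for $b=\infty$, with the terms containing $\pi_{a,b}$ omitted. The series converge because $c_{a,i}\le C_ah_i$.

Let $\mathcal C_j=\{i:i_j\le i<i_{j+1}\}$, where $i_{d+1}=\infty$. The first identity in (3.5) gives $1-\beta_j=\alpha\sum_{\mathcal C_j}c_{i_j,i}>0$. Hence the weights $w_i=\alpha c_{i_j,i}/(1-\beta_j)$, $i\in\mathcal C_j$, sum to one on each cluster. Put
$$\tilde X_j=\sum_{\mathcal C_j}w_i\hat x_i,\qquad N_j=\sum_{\mathcal C_j}w_i\mathcal M_i,\qquad\tilde L_j=\alpha Y_{i_j},\qquad \tilde L_{d+1}=0.$$
Since $\hat Y_i=Y_i$ for $i\in I$, (3.4) becomes
$$\tilde X_j=N_j+\frac{\beta_j\tilde L_{j+1}-\tilde L_j}{1-\beta_j}.\tag{3.6}$$

Because $\sum_{i\ge k}h_i\le Ch_k$, (3.2) implies
$$\Big\|\sum_{i\in\mathcal C_j}h_i|\hat x_i-\hat x_{i_j}|\Big\|=O_P(t^{1/4}).\tag{3.7}$$
In particular, $\|\hat x_i-\tilde X_j\|=O_P(t^{1/4})$ for each $i\in\mathcal C_j$. Therefore $\|G_{i_j}-(\tilde X_{j-1}-\tilde X_j)\|=O_P(t^{1/4})$ for $j\ge2$.

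**Step 3: the limit.** Assume for now that
$$Y_{i_1}(t)=o_P(\sqrt t).\tag{3.8}$$
This is trivial if $i_1=1$. The process $\tilde L_j$ increases only when $G_{i_j}=0$. By (3.6), $(G_{i_j},\tilde L_j)_{2\le j\le d}$ thus solves the Skorokhod problem of Section 2 with input $N_{j-1}-N_j+o_P(\sqrt t)$. Since $M\in\mathcal C_d$, the Lipschitz property gives
$$\|\hat x_M-\Gamma(N)\|=o_P(\sqrt t).\tag{3.9}$$

Doob's inequality gives $\mathbb E\|\mathcal M_i\|\le C\sqrt t$, uniformly in $i$. So $\|N_j\|$, $\|\tilde L_j\|$ and $\|\tilde X_j\|$ are all $O_P(\sqrt t)$. By (3.7), so is $\|\sum_{i\ge i_1}h_i|\hat x_i|\,\|$. This proves the second assertion of the proposition.

Next, (3.4) with $b=\infty$ gives $\|\hat Y_a\|=O_P(\sqrt t)$ for each $a\ge i_1$. By (3.3),
$$t^{-1}\langle\mathcal M_i\rangle_{st}\to(p_iu_i+q_iu_{i+1})s\quad\text{in probability},\qquad i\ge i_1.\tag{3.10}$$
Apply the martingale functional central limit theorem [EK, Theorem 7.1.4] to finitely many of the $\mathcal M_i$. The tail of the series defining $N_d$ is controlled by
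$$\mathbb E\Big\|\sum_{i>k}w_i\mathcal M_i\Big\|\le C\theta^k\sqrt t\qquad(k>M).\tag{3.11}$$
It follows that the $N_j(t\,\cdot)/\sqrt{\alpha t}$ converge to independent Brownian motions. By the second identity in (3.5), their variances are
$$\frac{1-\beta_j^2}{(1-\beta_j)^2}=\frac{1+\beta_j}{1-\beta_j}.$$
Together with (3.9), this proves the proposition under assumption (3.8).

**Step 4: proof of (3.8) when $i_1>1$.** We have $u_i<1$ for $i<i_1$. So we can choose $\alpha'>\alpha$ such that the solution of
$$p_iu_i'-q_iu_{i+1}'=\alpha',\qquad u'_{i_1}=1,$$
satisfies $0<u_i'<1$ for $i<i_1$. Delete the particles with labels $\ge i_1$, and thin the right clock of particle $1$ to rate $p_1u_1'$. Both changes can only move the remaining particles left. Their gaps now form a stable finite Jackson network with loads $u_i'$, so they all have speed $\alpha'$. Hence, in the original system,
$$\liminf_{s\to\infty} x_{i_1-1}(s)/s\ge\alpha'\quad\text{almost surely.}$$

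Deleting instead the particles with labels $<i_1$ can only move particle $i_1$ right. Steps 1–3 apply to that system, since (3.8) is trivial for it. Use its $O_P$ bound with time horizons $t^{2/3}$ and $t$. With probability tending to one, we obtain $x_{i_1}(s)\le(\alpha+\alpha')s/2$ for all $s\in[t^{2/5},t]$. Thus $Y_{i_1}(t)\le t^{2/5}$ with probability tending to one. ∎

## 4. Barriers for ASEP

From now on we use a different construction. Each site emits right arrows at rate $p$ and left arrows at rate $q$. A particle *follows the arrows* if its jump attempts are exactly the arrows starting at its current site. In $x$, the defects have independent clocks of their own and all other particles follow the arrows.

A *free* process is one in which every particle follows the arrows. Its labels form an interval of $\mathbb Z$. Absent labels are placed at $+\infty$ in front and at $-\infty$ behind. We realize $f$ from (B) as a free process.

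**Comparison principle.** Let $z,v$ be exclusion trajectories whose particles with labels $>m$ follow the arrows during $[s,t]$. Suppose $z_k(s)\le v_k(s)$ for $k>m$, and $z_m\le v_m$ throughout $[s,t]$. Then $z_k\le v_k$ throughout $[s,t]$ for all $k>m$.

Indeed, a first violation must come from an arrow at a site where $z_k=v_k$. If a right arrow moves $z_k$, then $v_{k-1}\ge z_{k-1}>z_k+1$, so it also moves $v_k$. If a left arrow moves $v_k$, then $z_{k+1}\le v_{k+1}<v_k-1$, so it also moves $z_k$. Bonds with no arrow up to time $t$ exist arbitrarily far to the left, and they reduce this argument to finitely many particles. The principle is pathwise and assumes nothing about the mechanism that moves particle $m$.

Let $S^{k,b}$ be the free process with labels $j\ge k$ and initial positions $b-(j-k)$. Then $S^{k,b}_j$ has the law of $b+S_{j-k}$. If the particles of $v$ with labels $\ge k$ follow the arrows, comparison gives
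$$v_j(s)\le S_j^{k,v_k(0)}(s)\qquad(j\ge k).\tag{4.1}$$

An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $t$, uniformly in the parameters involved. Polynomially many such events hold simultaneously w.o.p. Put
$$R=\lceil\log^3t\rceil,\qquad D=t^{2/5}.$$

### An approximate variational formula

The next lemma replaces the exact envelope property of TASEP [Se]. Controlling the order of discrepancies by a blocking measure is an idea from [FKS] and [BS]. Related overtaking estimates appear in [QS, ACH].

**Lemma 5.** Let $z$ be a free process with deterministic initial data and first label $k_0$. Suppose $k_0\le l\le k_0+t^3$ and that label $l+R+1$ is present. Then w.o.p.
$$z_l(t)\ge\min_{k_0\le k\le l+R}S_{l+R}^{k,z_k(0)}(t).$$

*Proof.* Let $z^{[i,j]}$ be the free process whose initial state is obtained from $z(0)$ by deleting the labels $<i$ and filling every site behind particle $j$. For $j=\infty$, perform only the deletion. Thus $z^{[k_0,\infty]}=z$ and $z^{[k,k]}=S^{k,z_k(0)}$. Let
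$$H^{[i,j]}(a)=\max\{k:z_k^{[i,j]}(t)\ge a\}.$$
We claim that for $i\le k<j$, w.o.p.,
$$H^{[i,j]}\ge\min\{H^{[i,k]},H^{[k+1,j]}\}-\log t\quad\text{on }\mathbb Z.\tag{4.2}$$

The occupied sets satisfy $z^{[k+1,j]}\subset z^{[i,j]}\subset z^{[i,k]}$ initially, and hence at all times. Call a site a *discrepancy* if the two outer processes differ there. Colour it black if it is occupied in the middle process, and white otherwise. There are $k-i+1$ black discrepancies. Read the colours from right to left to obtain a word $\omega$. Let ${\rm inv}(\omega)$ count the pairs in which a black discrepancy lies to the left of a white one. Initially ${\rm inv}=0$.

The word changes only at arrows joining two discrepancies. Such arrows do not affect the outer processes, so we may take them from an independent family without changing the joint law. Conditionally on the outer processes, the word is therefore a time-inhomogeneous Markov chain with bounded rates. At each time certain adjacent transpositions are enabled. An enabled transposition lowers ${\rm inv}$ by one at rate $p$, or raises it by one at rate $q$.

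The measure $\tau^{{\rm inv}(\omega)}$, with $0^0=1$, is reversible for each transposition, and it dominates the initial point mass. Hence $\mathbb P(\omega_t=\omega)\le\tau^{{\rm inv}(\omega)}$. The number of words with $m$ inversions is at most the number of partitions of $m$, which is $e^{O(\sqrt m)}$. So ${\rm inv}(\omega_t)\le\log^2t$ w.o.p.

Now $H^{[k+1,j]}(a)-H^{[i,j]}(a)$ counts the black sites $<a$, while $H^{[i,k]}(a)-H^{[i,j]}(a)$ counts the white sites $\ge a$. Their product is at most ${\rm inv}(\omega_t)$. This proves (4.2).

Split $[k_0,\infty]$ into $[k_0,l+R]$ and $[l+R+1,\infty]$, and bisect the first interval repeatedly down to singletons. This uses polynomially many splits and has depth $O(\log t)$. Since $H^{[l+R+1,\infty]}\ge l+R$, we get w.o.p.
$$H^{[k_0,\infty]}\ge\min\Big\{l+R,\min_{k_0\le k\le l+R}H^{[k,k]}\Big\}-R .$$
At $a=\min_kS^{k,z_k(0)}_{l+R}(t)$ the right side equals $l$, so $z_l(t)\ge a$. ∎

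### Planes

For $r\in(0,1)$ let $\ell_r(k,s)=(1-r)s-k/r$. A *plane* is a function $c+\ell_r$ with $c\in\mathbb R$. All densities $r$ below lie in a fixed compact subset of $(0,1)$. Let $g(k,s)=s-2\sqrt{ks}$. For $k,s\ge0$,
$$g-\ell_r=\frac{(\sqrt k-r\sqrt s)^2}{r},\qquad \ell_{r'}-\ell_r=(r'-r)\Big(\frac k{rr'}-s\Big).\tag{4.3}$$

Inverting (A) shows that, for fixed $\delta>0$, w.o.p.
$$|S_k(s)-g(k,s)|\le D\tag{4.4}$$
for each $t^{1/3}\le s\le t$ and $\delta s\le k\le(1-\delta)s$. Consequently, w.o.p.
$$S_k(t)\ge\ell_r(k,t)-D\qquad\text{for all }k\ge0.\tag{4.5}$$
To check this, take $\delta$ small. For $\delta t\le k\le(1-\delta)t$, use (4.3) and (4.4). For $k<\delta t$, use $S_k(t)\ge S_{\lceil\delta t\rceil}(t)\ge(1-r)t-D$. For $k>(1-\delta)t\ge rt$, use $S_k(t)\ge-k\ge\ell_r(k,t)$.

Write $P_0=c_0+\ell_\rho$, so that $f_k(0)=\lfloor P_0(k,0)\rfloor$.

**Lemma 6.** Let $\psi$ be a minimum of finitely many deterministic planes. Let $z$ be the free process with labels $|k|\le t$ and $z_k(0)=\lfloor\psi(k,0)\rfloor$. Let $n=\rho\lambda t+O(\sqrt t)$. Then w.o.p. the following hold.

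1. $z_m(s)\le\psi(m,s)+3D$ for all $0\le m\le t$ and $0\le s\le t$. The same holds with $(z,\psi)$ replaced by $(f,P_0)$.
2. $z_n(t)\ge\psi(n,t)-2D$.
3. If $\psi=\min\{P_0,\psi'\}$ with $\psi'$ a minimum of planes, then $z_n(t)\ge\min\{f_{n+R}(t),\psi'(n,t)-2D\}$.

*Proof.* (1) First let $s$ be an integer. Choose a plane $P=c+\ell_r$ attaining $\psi(m,s)$, and put $j=\lfloor r^2s\rfloor$. W.o.p. $S_j(s)\le\ell_r(j,s)+2D$. This follows from (4.3) and (4.4) if $s\ge t^{1/3}$, and from a Poisson bound on the number of jumps otherwise. By (4.1) with $k=m-j$, w.o.p.
$$z_m(s)\le P(m-j,0)+\ell_r(j,s)+2D=\psi(m,s)+2D .$$
W.o.p. none of these particles makes more than $D$ jumps in any of the unit time intervals. Since $\psi$ increases in $s$, the claim follows. The same proof applies to $f$.

(2) Given $k$, choose a plane $P=c+\ell_r$ attaining $\psi(k,0)$. By (4.5), w.o.p.
$$S_{n+R}^{k,z_k(0)}(t)\ge P(k,0)-1+\ell_r(n+R-k,t)-D\ge P(n,t)-2D .$$
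Now apply Lemma 5.

(3) If $P_0$ attains $\psi(k,0)$, then $z_k(0)=f_k(0)$, and (4.1) gives $S_{n+R}^{k,z_k(0)}(t)\ge f_{n+R}(t)$. Treat the other $k$ as in (2). ∎

## 5. Proof of Theorem 2

For $n=\rho\lambda t+O(\sqrt t)$, put
$$k_*=\lfloor\rho(\lambda-\rho)t\rfloor,\qquad s_*=(1-\rho/\lambda)t,$$
$$A=x_{k_*}(0)+\ell_\rho(n-k_*,t),\qquad B=x_M(s_*)+\ell_\lambda(n-M,t-s_*).$$
The two characteristics that meet at the shock start from label $k_*$ at time $0$ and from the last defect at time $s_*$. Correspondingly,
$$n-k_*=\rho^2t+O(\sqrt t),\qquad n-M=\lambda^2(t-s_*)+O(\sqrt t).\tag{5.1}$$

**Proposition 7.** Under the hypotheses of Theorem 2, $x_n(t)=\min\{A,B\}+o_P(\sqrt t)$.

*Proof. Upper bound.* Apply (4.1) at time $0$ with $k=k_*$, and at time $s_*$ with $k=M+1$. In each case the starting position is independent of the subsequent arrows. By (4.3), (4.4) and (5.1), w.o.p. $x_n(t)\le\min\{A,B\}+2D$.

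*Lower bound.* Fix $\varepsilon>0$. Let $\Omega_K$ be the event that $|x_M(s_*)|$ and $|x_{k_*}(0)|$ are at most $t^2$ and
$$x_M(s)\ge x_M(s_*)+\alpha(s-s_*)-\frac{K|s-s_*|}{\sqrt t}-\varepsilon\sqrt t\qquad(0\le s\le t),$$
$$x_k(0)\ge x_{k_*}(0)-\frac{k-k_*}\rho-\frac{K|k-k_*|}{\sqrt t}-\varepsilon\sqrt t\qquad(M<k\le t).$$
By hypothesis, and by Proposition 4 applied conditionally on $x(0)$, both rescaled paths converge to continuous limits. With high probability they oscillate by less than $\varepsilon$ on small windows around $s_*/t$ and $k_*/t$. Outside these windows the terms containing $K$ dominate once $K$ is large. Hence
$$\lim_{K\to\infty}\liminf_{t\to\infty}\mathbb P(\Omega_K)=1.\tag{5.2}$$

For integers $|a|,|b|\le t^2$, define the planes
$$P^a_\pm(k,s)=a-2\varepsilon\sqrt t+\ell_{\rho\pm K/\sqrt t}(k-k_*,s),$$
$$Q^b_\pm(k,s)=b-2\varepsilon\sqrt t+\ell_{\lambda\pm K/\sqrt t}(k-M,s-s_*).$$
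Let $\psi$ be the minimum of these four planes, and $z$ the associated free process. Lemma 6 holds w.o.p. for all $(a,b)$ simultaneously. We may therefore use the random values $a=x_{k_*}(0)$ and $b=x_M(s_*)$, even though $b$ depends on the arrows. We have
$$\min_\pm Q^b_\pm(M,s)=b-2\varepsilon\sqrt t+\alpha(s-s_*)-\frac{K|s-s_*|}{\sqrt t},\tag{5.3}$$
$$\min_\pm P^a_\pm(k,0)\le a-2\varepsilon\sqrt t-\frac{k-k_*}\rho-\frac{K|k-k_*|}{\sqrt t}.$$

On $\Omega_K$, these relations and Lemma 6(1) give $z_M\le x_M$ on $[0,t]$ and $z_k(0)\le x_k(0)$ for $k>M$. The comparison principle and Lemma 6(2) yield
$$x_n(t)\ge z_n(t)\ge\psi(n,t)-2D .$$
By (4.3) and (5.1),
$$P^a_\pm(n,t)=A-2\varepsilon\sqrt t+O_K(1),\qquad Q^b_\pm(n,t)=B-2\varepsilon\sqrt t+O_K(1).\tag{5.4}$$
So w.o.p. on $\Omega_K$ we have $x_n(t)\ge\min\{A,B\}-3\varepsilon\sqrt t$. Now use (5.2). ∎

For $n=\lfloor\rho\lambda t+\eta\sqrt t\rfloor$, the definitions give
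$$A-\bar x=x_{k_*}(0)+\frac{k_*}\rho,\qquad B-\bar x=x_M(s_*)-\alpha s_*+\Big(\frac1\rho-\frac1\lambda\Big)\eta\sqrt t+O(1).\tag{5.5}$$
The limit in Proposition 4 is the same for almost every initial configuration. By dominated convergence, the rescaled initial data and the rescaled path of $x_M$ therefore converge jointly, to independent limits. Theorem 2 follows by applying Proposition 7 and (5.5) with $(t,\eta)$ replaced by $(st,\eta/\sqrt s)$, for each of finitely many pairs $(s,\eta)$. ∎

## 6. Proof of Theorem 1

Now $A=\bar x+O(1)$. By (5.5), Proposition 4 and Brownian scaling,
$$\frac{B-\bar x}{\sigma\sqrt t}\Longrightarrow\xi_c-\Lambda(1).\tag{6.1}$$
This limit has no atoms.

It suffices to treat an arbitrary sequence $y=y_t$, along a subsequence on which $y/t^{1/2}$ and $y/t^{1/3}$ converge in $[-\infty,\infty]$. If the first limit is nonzero, Proposition 7 and (6.1) give the result. So assume $y=o(\sqrt t)$, and let $\gamma=\lim F_{\rm GOE}\big(y/(\kappa t^{1/3})\big)$. We must prove
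$$\mathbb P(x_n(t)\ge\bar x-y)\to\gamma F_\beta(\xi_c).\tag{6.2}$$

Write $\mathcal E\approx\mathcal E'$ if the symmetric difference of the two events has probability tending to zero. Let $\mathcal F_j=\{f_j(t)\ge\bar x-y\}$. The events $\mathcal F_{n+R}\subset\mathcal F_n\subset\mathcal F_{n-R}$ all have probability tending to $\gamma$, by (B). Hence
$$\mathcal F_{n+R}\approx\mathcal F_n\approx\mathcal F_{n-R}.\tag{6.3}$$
Put $t'=(s_*+t)/2$ and $m=\lfloor\rho(\lambda-\rho)t'\rfloor$.

**Step 1: an upper bound that ignores the front.** We claim that w.o.p. the following holds. Every exclusion trajectory $v$ whose particles with labels $k>m$ start at $f_k(0)$ and follow the arrows satisfies
$$v_n(t)\le f_{n-R}(t).\tag{6.4}$$

By finite speed of propagation, deleting the labels $<-t^2$ from $f$ leaves $f_{n-R}(t)$ unchanged w.o.p. So Lemma 5 gives
$$f_{n-R}(t)\ge\min_{-t^2\le k\le n}S_n^{k,f_k(0)}(t).$$
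There is $\delta>0$ such that $n-k\ge(\rho^2+2\delta)t$ for all $k\le m$ and large $t$. Choose $r\in(\rho,1)$ with $r\rho\le\rho^2+\delta$. By (4.5) and (4.3), all terms with $k\le m$ are w.o.p. at least $\bar x+ct$, for some $c>0$.

On the other hand, $f_{n-R}(t)\le\bar x+4D$ by Lemma 6(1). The minimum is therefore attained at some $k>m$, and (4.1) gives (6.4).

**Step 2: factorization of the event.** We show that
$$\{x_n(t)\ge\bar x-y\}\approx\mathcal F_n\cap\{B\ge\bar x\}.\tag{6.5}$$
Up to events of vanishing probability, the left side is contained in $\mathcal F_n$, by (6.4) with $v=x$ and (6.3). It is likewise contained in $\{B\ge\bar x\}$, by Proposition 7 and (6.1).

Conversely, fix $\varepsilon>0$ and use the barrier $\psi=\min\{P_0,Q^b_+,Q^b_-\}$ with $b=x_M(s_*)$. As before, a union bound over $b$ justifies this random choice. For $k>M$ we have $z_k(0)\le f_k(0)=x_k(0)$. On $\Omega_K$ we have $z_M\le x_M$ on $[0,t]$, by (5.3) and Lemma 6(1). Comparison, Lemma 6(3) and (5.4) give, w.o.p. on $\Omega_K$,
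$$x_n(t)\ge\min\{f_{n+R}(t),\,B-2\varepsilon\sqrt t-3D\}.$$
On $\mathcal F_{n+R}\cap\{B\ge\bar x+3\varepsilon\sqrt t\}$, the right side is at least $\bar x-y$ for large $t$. Let $t\to\infty$, then $K\to\infty$, then $\varepsilon\to0$. Using (5.2), (6.1) and (6.3), we obtain (6.5).

**Step 3: resampling near the defects.** Let $\delta_0=(\lambda-\rho)(t'-s_*)/(2t)$, a positive constant, and consider the space-time region
$$\mathcal U=\{(a,s):s\le s_*,\ a\ge\alpha s-\delta_0t\}.$$
Replace the arrows starting in $\mathcal U$ by independent copies. Let $f'$ be the process with initial state $f(0)$ that follows the modified arrows. It has the law of $f$. By Lemma 6(1), w.o.p.
$$f'_m(s)\le\alpha s-(\lambda-\rho)(t'-s)+4D<\alpha s-\delta_0t\qquad(s\le s_*).$$
On this event the particles of $f'$ with labels $>m$ never visit $\mathcal U$, so they follow the original arrows. Step 1 then gives $f_n'(t)\le f_{n-R}(t)$ w.o.p.

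Thus the event $\mathcal F'=\{f_n'(t)\ge\bar x-y\}$ is contained in $\mathcal F_{n-R}$ up to negligible probability. It also has the same probability as $\mathcal F_n$. By (6.3),
$$\mathcal F'\approx\mathcal F_n.\tag{6.6}$$

**Step 4: independence.** If $\gamma=0$, then (6.2) follows from (6.5). Otherwise let $\mathbb P'=\mathbb P(\,\cdot\mid\mathcal F')$. For large $t$ we have $\mathbb P'\le(2/\gamma)\mathbb P$, so the estimates (3.9)–(3.11) remain valid under $\mathbb P'$.

Fix $k>M$. Let $T$ be the minimum of $s_*$ and $\inf\{s:x_k(s)<\alpha s-\delta_0t\}$. By Proposition 4, $\mathbb P'(T<s_*)\to0$. Up to time $T$, the jump attempts of particles $1,\dots,k$ come only from the defect clocks and the original arrows in $\mathcal U$. So the processes $\mathcal M_i(\cdot\wedge T)$, $i\le k$, are predictable stochastic integrals against these compensated Poisson processes.

These Poisson processes are independent of the arrows outside $\mathcal U$ and of the resampled arrows, which together determine $\mathcal F'$. Add the latter two families to the filtration at time $0$. The stopped processes are then still orthogonal martingales with the stopped brackets (3.3), also under $\mathbb P'$.

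The martingale limit argument following (3.10) therefore applies under $\mathbb P'$ on $[0,s_*]$. Since $\Gamma$ is non-anticipating, (6.1) holds under $\mathbb P'$. Hence
$$\mathbb P(\mathcal F'\cap\{B\ge\bar x\})=\mathbb P(\mathcal F')\,\mathbb P'(B\ge\bar x)\to\gamma F_\beta(\xi_c).$$
Together with (6.5) and (6.6), this proves (6.2). ∎
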